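\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\title{Degenerations of regular representations to trees}
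\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A diverging family of representations of a finitely generated group into $\SL_m$ has a limiting action on a Euclidean building. We show that a condition on eigenvalues alone turns this limit into an action on a tree. Call a representation \emph{regular} if its limit cone avoids a wall of the Weyl chamber. Over a discretely valued field of characteristic zero, with arbitrary residue field, the orbits of a semisimple regular representation are equivariantly quasi-isometric to a simplicial tree. For a meromorphic family of discrete and faithful representations whose limit cones stay away from a wall, the edge stabilizers can be taken virtually solvable. Thus the theory of Culler--Shalen and Morgan--Shalen holds for such families in every rank: surface groups degenerate only to multicurves, and fundamental groups of closed hyperbolic manifolds of dimension at least three do not degenerate at all.
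\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finitely generated group. An algebraic curve of representations of $\Gamma$ into $\SL_2(\C)$ whose characters go to infinity determines an action of $\Gamma$ on a simplicial tree \cite{CS83}, and an arbitrary diverging sequence determines an action on a real tree \cite{MS84,Bes88,Pau88}. When the representations are discrete and faithful, the stabilizers of arcs are small. These two facts account for Thurston's compactification of Teichm\"uller space, and for the compactness of spaces of hyperbolic structures when $\Gamma$ does not split.

For $\SL_m$ with $m\geq 3$, the tree is replaced by a Euclidean building \cite{Par12}. The limiting action can be very far from an action on a tree. For instance, a closed surface group can act properly \cite{BIPP21,Tso26}. Martone \cite{Mar19} considered the problem of recognizing the degenerations that are still described by a tree. He gave conditions on the Fock--Goncharov coordinates of a sequence of Hitchin representations under which a tree computes the limiting lengths of the curves in a pair of pants, and of all curves if $m=3$ and further hypotheses hold.

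The purpose of this paper is to give a criterion that involves no coordinates, no positivity, and no assumption on $\Gamma$. Let $K$ be a field with an absolute value, let $\rho\colon\Gamma\to\SL_m(K)$ be a representation, and let $\lambda_1\geq\dots\geq\lambda_m$ be the absolute values of the eigenvalues of $\rho(\gamma)$. The \emph{Hilbert length} and the \emph{simple root lengths} of $\gamma$ are
\[
\ell_H(\rho,\gamma)=\log\frac{\lambda_1}{\lambda_m},\qquad \ell_a(\rho,\gamma)=\log\frac{\lambda_a}{\lambda_{a+1}},\quad a=1,\dots,m-1.
\]

\begin{defin}[Definition \ref{def:regular}]
The representation $\rho$ is \emph{$(a,\veps)$-regular} if $\ell_a(\rho,\gamma)\geq\veps\,\ell_H(\rho,\gamma)$ for all $\gamma\in\Gamma$. It is \emph{regular} if this holds for some $a$ and some $\veps>0$.
\end{defin}

Equivalently, Benoist's limit cone \cite{Ben97} meets some wall of the Weyl chamber only at the origin. All representations into $\SL_2$ are regular, and so are all Anosov representations. No properness is assumed, and many elements may have length zero.

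For $g\in\SL_m(K)$ set $|g|=\log\|g\|+\log\|g^{-1}\|$. When $K$ is non-Archimedean, the pseudometric $d_\rho(\gamma,\gamma')=|\rho(\gamma^{-1}\gamma')|$ is comparable to the distance between the corresponding orbit points in the building. The first step is valid for all valuations, and hence at all points of the Parreau boundary.

\begin{thm}[Theorem \ref{thm:quasi}]\label{thm:A}
Let $K$ be a non-Archimedean valued field of characteristic zero, and let $\rho\colon\Gamma\to\SL_m(K)$ be semisimple and regular. Then $(\Gamma,d_\rho)$ is quasi-isometric to a simplicial tree.
\end{thm}

If the action is metrically proper, it follows that $\Gamma$ is virtually free. In general, an action on a quasi-tree says little about the group: even hyperbolic groups with property (T) have such actions \cite{BBF15}. The rigidity theorem of Mosher, Sageev and Whyte \cite{MSW03} requires bounded valence, and the buildings that arise from degenerations have infinite residue fields. Nevertheless, the quasi-isometry can be made equivariant.

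\begin{thm}[Theorem \ref{thm:tree}]\label{thm:B}
In Theorem \ref{thm:A}, assume that the valuation is discrete. Then $\Gamma$ acts cocompactly on a simplicial tree $T$ so that the orbit map $(\Gamma,d_\rho)\to T$ is a quasi-isometry.
\end{thm}

In particular, if $\Gamma$ has Serre's property FA, then the limit cone of each of its representations over such a field is either zero or contains a ray in every wall.

Discrete valuations correspond to \emph{meromorphic families} $(\rho_t)$, whose matrix entries are holomorphic on a punctured disc and meromorphic at $t=0$. Every algebraic or semialgebraic path of representations is of this form after reparametrization. The growth rates
\[
\ell_\infty(\gamma)=\lim_{t\to0}\frac{\ell_H(\rho_t,\gamma)}{\log(1/|t|)}
\]
exist, and the family \emph{diverges} if they are not all zero, that is, if some trace has a pole. The following is our main result.

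\begin{thm}[Theorem \ref{thm:small}]\label{thm:C}
Let $\rho_t\colon\Gamma\to\SL_m(\C)$ be a meromorphic family. Suppose that, for some $a$, some $\veps>0$ and some sequence $t_n\to0$, the representations $\rho_{t_n}$ are discrete, faithful and $(a,\veps)$-regular. Then $\Gamma$ acts cocompactly on a simplicial tree $T$ with virtually solvable edge stabilizers, and for some $C\geq 1$ the translation lengths satisfy
\[
C^{-1}\ell_T(\gamma)\leq\ell_\infty(\gamma)\leq C\,\ell_T(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\]
\end{thm}

One cannot ask for $\ell_\infty$ itself to be the length function of a tree, see Example \ref{ex:nottree}. The two classical applications follow.

\begin{cor}\label{cor:surface}
If $\Gamma$ is the fundamental group of a closed oriented surface of genus at least two and the family in Theorem \ref{thm:C} diverges, then $\ell_\infty$ is bi-Lipschitz equivalent to the intersection number with a multicurve. In particular, the lengths of a filling pair of curves cannot both stay bounded.
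\end{cor}

\begin{cor}\label{cor:rigid}
Suppose that $\Gamma$ does not split over a virtually solvable subgroup. Along any diverging meromorphic family, the limit cones of the discrete and faithful members approach every wall of the Weyl chamber as $t\to0$.
\end{cor}

Corollary \ref{cor:rigid} applies to the fundamental groups of closed hyperbolic manifolds of dimension at least three. These do have diverging families of Anosov representations (Example \ref{ex:bending}).

Each theorem rests on one idea. Theorem \ref{thm:A} comes from an exact four-point identity between distant connected subsets of an orbit. For Theorem \ref{thm:B} we use a minimal cut argument. The cuts contain infinitely many edges, so we measure them by the dimension and the number of components of a variety over the residue field that contains these edges. For Theorem \ref{thm:C} we show that an edge group containing a free group forces Archimedean eigenvalues to approach the wall. The elements that do so contain powers of order $\log(1/|t|)$, so they are invisible in the limiting action.

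\begin{remark}
We do not know whether Theorems \ref{thm:B} and \ref{thm:C} extend to non-discrete valuations and arbitrary sequences, with real trees in place of simplicial ones. In that generality we only prove Theorem \ref{thm:A}. Also, regularity is a different hypothesis from the tree-type condition of \cite{Mar19}, and we do not recover the length formulas obtained there.
\end{remark}

\begin{remark}
The closest earlier results concern orbits that are assumed to be undistorted. Kapovich, Leeb and Porti \cite{KLP18} prove that uniformly regular, quasi-isometrically embedded subsets of symmetric spaces and buildings are hyperbolic, and Merlin \cite{Mer16} applies their theory to degenerating sequences of Morse representations. Meromorphic families are studied through $\C(\!(t)\!)$ in \cite{CS83,DF19}. Lemma \ref{lem:AMS} is a form of a theorem of Abels, Margulis and Soifer \cite{AMS95,Ben97}, and Lemma \ref{lem:four} is an ultrametric version of the avalanche principle of Goldstein and Schlag \cite{GS01}. Uncrossing minimal cuts is Dunwoody's method \cite{DD89}. The passage to a tree through a cube complex with compact hyperplanes appears in \cite{Nib04,HT19} and in recent work on Kropholler's conjecture \cite{Kro26}.
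\end{remark}

\section{Norms, cuts, and definable sets}

This section fixes notation and collects the results that we quote.

\subsection{Norms}

All valued fields have characteristic zero, and are either $\C$ or ultrametric. We give $K^m$ the Hermitian norm in the first case and the maximum norm in the second, and we use operator norms for matrices. For $g,h\in\SL_m(K)$ set
\[
|g|=\log\|g\|+\log\|g^{-1}\|,\qquad d(g,h)=|g^{-1}h|,\qquad \gap(g)=2\log\|g\|-\log\|{\wedge^2}g\|.
\]
Thus $\gap(g)$ is the logarithm of the ratio of the first two singular values, and the Hilbert length of $g$ is $\lim|g^n|/n$. We write $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$.

A \emph{$D$-path} is a finite sequence whose consecutive terms are at distance at most $D$. A set is \emph{$D$-connected} if any two of its points are joined by a $D$-path inside it.

\subsection{Quasi-trees and structure trees}\label{ssec:trees}

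By Manning's criterion \cite[Theorem 4.6]{Man05}, a connected graph is quasi-isometric to a simplicial tree if, for some $\Delta$, every path between two points passes within $\Delta$ of the midpoint of a geodesic joining them.

Let $\Lambda$ act on a hyperbolic graph with quasiconvex orbits, and let $\partial\Lambda$ be its limit set. We use two consequences of the classification of such actions \cite[\S8.2]{Gro87}, \cite[\S3]{CCMT15}. If $\partial\Lambda$ has at most one point, the orbits are bounded. Every partition of $\partial\Lambda$ into two non-empty open sets separates the fixed points of some loxodromic element.

\begin{thm}[Theorems II.1.5 and II.2.20 \cite{DD89}]\label{thm:DD}
Let $\Lambda$ act on a connected graph $X$, and let $n\geq1$. There are a $\Lambda$-tree $T$ and an equivariant map from the vertices of $X$ to those of $T$ with the following properties. The preimage of each half-tree has at most $n$ boundary edges. Every set of vertices of $X$ with at most $n$ boundary edges is a finite Boolean combination of such preimages.
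\end{thm}

We subdivide trees when necessary so that actions have no inversions.

\subsection{Definable subsets of the building}\label{ssec:definable}

Let $K$ be complete and discretely valued, with valuation ring $O$, uniformizer $\pi$ and algebraically closed residue field $k$. Then $d$ is a metric on $\cV=\SL_m(K)/\SL_m(O)$. Denote the base point by $o$.

The rings $O/\pi^N$ are algebraic rings over $k$; in mixed characteristic this is due to Greenberg \cite{Gre61}. A ball in $\cV$ is a set of lattices between $\pi^NO^m$ and $\pi^{-N}O^m$. It is therefore a \emph{definable} set, that is, a constructible set over $k$. The metric is definable on each ball. So is the action of a bounded subset of $\SL_m(K)$, which factors through matrices modulo a power of $\pi$.

The \emph{size} of a definable set $E$ is the pair $(r,e)$, where $r=\dim E$ and $e$ is the number of $r$-dimensional irreducible components of its closure. The empty set has size $(-1,0)$. Sizes are well ordered lexicographically. We call the generic points of these $e$ components the \emph{generic points} of $E$. Each definable condition is either true or false at a generic point. We need two standard facts about algebraically closed fields \cite{Mrk02}.
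\begin{enumerate}
\item[(D1)] Size is preserved by definable bijections, and it takes finitely many values in a definable family.
\item[(D2)] (Stability.) For a definable family $(A_s)$, there is a bound on the integers $n$ for which one can find $s_1,\dots,s_n$ and $y_1,\dots,y_n$ with $y_i\in A_{s_j}$ if and only if $i\leq j$.
\end{enumerate}

\section{Regular representations}

\begin{defin}\label{def:regular}
A representation $\rho\colon\Gamma\to\SL_m(K)$ is \emph{$(a,\veps)$-regular} if $\ell_a(\rho,\gamma)\geq\veps\,\ell_H(\rho,\gamma)$ for all $\gamma\in\Gamma$, and \emph{regular} if this holds for some $a$ and some $\veps>0$. A subgroup $G$ of $\SL_m(K)$ is \emph{divergent} if $\gap(g)\to\infty$ as $|g|\to\infty$ in $G$.
\end{defin}

\begin{example}\label{ex:nottree}
Let $K=\C(\!(t)\!)$ with $|t|=e^{-1}$. Let $u\in\SL_3(\C[[t]])$ be generic among the convergent matrices whose $(1,1)$ and $(1,3)$ entries vanish to order $1$ and $2$. The other corner entries of $u$, and those of $u^{-1}$, are then units. Put $g=\mathrm{diag}(t^{-N},1,t^N)$ and $h=ugu^{-1}$. For large $N$, ping-pong shows that $g$ and $h$ generate a free group and that Theorem \ref{thm:C} applies. The growth rates of $g$, $h$, $gh$, $gh^{-1}$ are
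\[
2N,\qquad 2N,\qquad 4N-1,\qquad 4N-2 .
\]
On a real tree, if $gh$ and $gh^{-1}$ have different lengths, the larger one is $\ell(g)+\ell(h)$ \cite{CM87}. So $\ell_\infty$ is not the length function of a tree.
\end{example}

\begin{example}\label{ex:bending}
Let $\Gamma$ be the fundamental group of a closed hyperbolic $n$-manifold, $n\geq3$, containing a two-sided totally geodesic hypersurface. Bending \cite{JM87} gives a diverging algebraic path in $\SL_{n+1}(\R)$ of holonomies of convex projective structures \cite{Ben05}. Each of them is $(1,\veps)$-regular for some $\veps>0$. By Corollary \ref{cor:rigid}, the best $\veps$ tends to zero along this path, and along every other diverging semialgebraic path of convex projective structures.
\end{example}

\begin{remark}\label{rmk:reduce}
If $\rho$ is $(a,\veps)$-regular, then $\wedge^a\rho$ is $(1,\veps/m)$-regular, and its Hilbert lengths and its pseudometric are within a factor $m$ of those of $\rho$. In characteristic zero, tensor products of semisimple representations are semisimple. So we may assume $a=1$ in Theorems \ref{thm:A} and \ref{thm:B}.
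\end{remark}

We now pass from eigenvalues to singular values. Set $V=K^m$ and $W=V\otimes\wedge^2V\otimes V^*$.

\begin{lem}\label{lem:AMS}
Let $\rho\colon\Gamma\to\SL_m(K)$ be semisimple, and let $\mathcal A$ be the span of $\rho(\Gamma)$ in $\mathrm{End}(W)$. Let $K'$ be a valued extension of $K$, and let $G\leq\SL_m(K')$ be a $(1,\veps)$-regular subgroup that contains $\rho(\Gamma)$ and maps into $\mathcal A\otimes K'$. Then $G$ is divergent.
\end{lem}

\begin{proof}
The algebra $\mathcal A$ is semisimple, so its trace form is non-degenerate. Choose a finite set $F\subset\rho(\Gamma)$ that gives a basis of $\mathcal A$. For each $g\in G$ there is then $f\in F$ such that the norm of $g$ on $W$ is at most a constant times $|\Tr_W(gf)|$, and hence at most a constant times the spectral radius of $gf$ on $W$.

The norm and the spectral radius on $W$ are products of three factors, one for each of $V$, $\wedge^2V$, $V^*$. In each factor, the spectral radius of $gf$ is at most a constant times the norm of $g$. So the two are comparable in each factor. This gives $\gap(g)=\ell_1(gf)+O(1)$ and $|g|=\ell_H(gf)+O(1)$, and therefore $\gap(g)\geq\veps|g|-O(1)$.
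\end{proof}

\section{Orbits are quasi-trees}

In this section the absolute value is ultrametric, and not necessarily discrete.

\begin{thm}\label{thm:quasi}
If $\Gamma$ is finitely generated and $\rho\colon\Gamma\to\SL_m(K)$ is semisimple and regular, then $(\Gamma,d_\rho)$ is quasi-isometric to a simplicial tree.
\end{thm}

By Remark \ref{rmk:reduce} and Lemma \ref{lem:AMS}, this is a special case of the next statement, which we need in full in \S\ref{sec:mero}.

\begin{prop}\label{prop:quasi}
Let $G\leq\SL_m(K)$ be divergent and generated by a bounded set. For large $D$, let $Y$ be the graph on $G$ whose edges join the points at distance at most $D$. Then:
\begin{enumerate}
\item the graph metric of $Y$ is quasi-isometric to $d$, and $Y$ is quasi-isometric to a simplicial tree;
\item there is $\delta$ such that $(y|z)_x\leq\delta$ whenever $x$ lies on a geodesic of $Y$ from $y$ to $z$, and such that
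\[
(y|z)_x\geq\min\{(y|w)_x,(w|z)_x\}-\delta\qquad\text{for all }x,y,z,w\in G.
\]
\end{enumerate}
\end{prop}

The proof uses two lemmas.

\begin{lem}\label{lem:four}
For every $D$ there is $N=N(D)>D$ with the following property. If $P,Q\subset G$ are $D$-connected and $d(P,Q)\geq N$, then
\begin{equation}\label{eqn:four}
d(p,q)+d(p',q')=d(p,q')+d(p',q)\qquad\text{for all }p,p'\in P,\ q,q'\in Q.
\end{equation}
\end{lem}

\begin{proof}
Let $g_{ij}$ be an entry of $g$ of largest absolute value. Let $v$ be the $j$-th column of $g$, and let $f$ be the $i$-th row divided by $g_{ij}$. The entries of $g-vf$ are $2\times2$ minors of $g$ divided by $g_{ij}$, so $\|g-vf\|\leq e^{-\gap(g)}\|g\|$. If $\gap(g)>|u|+|w|$, then $\|u(g-vf)w\|<\|uvfw\|$, and so $\|ugw\|=\|uv\|\,\|fw\|$. The same holds with $u$ or $w$ replaced by the identity. Hence
\[
\|ugw\|\,\|g\|=\|ug\|\,\|gw\|.
\]
Choose $N$ so that $|g|\geq N$ implies $\gap(g)>2D$ in $G$. If $d(p,p')\leq D$ and $d(q,q')\leq D$, apply this identity to $(u,g,w)=(p'^{-1}p,\,p^{-1}q,\,q^{-1}q')$ and to $(w^{-1},g^{-1},u^{-1})$ to get \eqref{eqn:four}. The general case follows by summing along $D$-paths in $P$ and $Q$.
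\end{proof}

Call a $C$-path $(x_k)$ \emph{$C$-straight} if $d(x_h,x_k)+d(x_k,x_l)\leq d(x_h,x_l)+C$ whenever $h\leq k\leq l$.

\begin{lem}\label{lem:straight}
There is $C$ such that any two points $y,z\in G$ are joined by a $C$-straight path.
\end{lem}

\begin{proof}
The group $G$ is $D_0$-connected for some $D_0$. Let $q_0,\dots,q_n$ be a $D_0$-path from $y$ to $z$, and put $N=N(D_0)$. Let $b(i)$ be the largest $j$ such that $d(q_{i'},q_j)<N$ for some $i'\leq i$. Set $i_0=0$, let $i_1<\dots<i_r$ be the indices at which $b$ strictly increases, and put $j_k=b(i_k)$ and $x_k=q_{i_k}$. Then $d(x_k,q_{j_k})<N$ and $j_r=n$.

For $k<r$, the sets $P=\{q_i:i<i_{k+1}\}$ and $Q=\{q_j:j>j_k\}$ satisfy the hypotheses of Lemma \ref{lem:four}. The points $x_0,\dots,x_{k+1}$ are within $D_0$ of $P$, and the points $x_k,\dots,x_r$ are within $N+D_0$ of $Q$. So \eqref{eqn:four} holds up to an error $E=8D_0+4N$ for
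\[
p,p'\in\{x_0,\dots,x_{k+1}\},\qquad q,q'\in\{x_k,\dots,x_r\}.
\]
Taking $p=q=x_k$ and $p'=q'=x_{k+1}$ gives $d(x_k,x_{k+1})\leq E$. Taking $p=x_h$, $q=x_l$ and $p'=q'=x_k$ shows that $(x_k)$ is $E$-straight. Since $d(x_r,z)<N$, appending $z$ gives an $(E+2N)$-straight path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quasi}]
Let $D\geq3C$. From a straight path between $y$ and $z$, extract a subpath whose steps have length between $2C$ and $3C$, except that the last may be shorter. Each step but the last increases the distance to $y$ by at least $C$. So the graph metric is quasi-isometric to $d$.

Let $\sigma$ be a straight path and let $\tau$ be any path in $Y$ with the same endpoints. We claim that $\sigma$ lies in a uniform neighborhood of $\tau$. Put $N=N(D)$, and suppose that $x\in\sigma$ has $d(x,\tau)\geq N$. Let $P$ be the maximal subpath of $\sigma$ through $x$ with $d(P,\tau)\geq N$. Its endpoints $p,p'$ are within $N+C$ of points $q,q'\in\tau$. Equation \eqref{eqn:four} for $P$ and $\tau$ gives $d(p,p')\leq2(N+C)$. By straightness, $d(p,x)$ is bounded, and the claim follows.

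If $\tau$ is a geodesic, the claim and the connectedness of $\sigma$ imply that $\sigma$ and $\tau$ are at bounded Hausdorff distance. This gives Manning's criterion and the first assertion of (2).

For the second, let $\sigma$ be a straight path from $y$ to $z$. It lies near the union of straight paths from $y$ to $x$ and from $x$ to $z$, so some $s\in\sigma$ is near both. Then $d(x,s)\leq(y|z)_x+O(1)$. The point $s$ is also near a straight path from $y$ to $w$ or from $w$ to $z$. Hence $\min\{(y|w)_x,(w|z)_x\}\leq d(x,s)+O(1)$.
\end{proof}

\section{From quasi-trees to trees}

\begin{thm}\label{thm:tree}
Let $K$ be discretely valued, let $\Gamma$ be finitely generated, and let $\rho\colon\Gamma\to\SL_m(K)$ be semisimple and regular. Then $\Gamma$ acts cocompactly on a simplicial tree $T$ so that the orbit map $(\Gamma,d_\rho)\to T$ is a quasi-isometry. In particular, $\ell_T$ and $\ell_H(\rho,\cdot)$ are bi-Lipschitz equivalent.
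\end{thm}

The proof is an induction on the size of a family of cuts, and its main step is Proposition \ref{prop:cross}.

Enlarging $K$, we assume that it is as in \S\ref{ssec:definable}. We also assume that $\rho(\Gamma)$ is divergent. We regard the graph $Y$ of Proposition \ref{prop:quasi} as a graph on the orbit $\Gamma o\subset\cV$, and we write $d$ and $|\gamma|$ for $d_\rho$ and $|\rho(\gamma)|$.

\begin{defin}
A subgroup $\Lambda\leq\Gamma$ is \emph{convex} if
\begin{enumerate}
\item for some $N$, the set $\{s\in\Lambda:|s|\leq N\}$ generates $\Lambda$ and its word metric is quasi-isometric to $d$;
\item $\Lambda$ is generated by finitely many elements and finitely many bounded subgroups.
\end{enumerate}
It is \emph{arboreal} if it acts on a simplicial tree so that the orbit map from $(\Lambda,d)$ is a quasi-isometric embedding.
\end{defin}

The group $\Gamma$ is convex, and convex subgroups have quasiconvex orbits in $Y$. We will show that every convex subgroup is arboreal.

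\begin{lem}\label{lem:elementary}
A convex subgroup $\Lambda$ with at most two limit points is arboreal.
\end{lem}

\begin{proof}
A bounded subgroup acts on a point. So suppose that $\partial\Lambda$ consists of two points, and let $\Lambda_0$ be the stabilizer of one of them, $\omega$. By Lemma \ref{lem:four}, for $\gamma\in\Lambda_0$ the difference $d(o,z)-d(\gamma o,z)$ takes a constant value $\chi(\gamma)$ for all $z\in Y$ close to $\omega$. The map $\chi$ is a homomorphism with discrete image. The orbit $\Lambda o$ lies near a geodesic line ending at $\omega$, so $|\chi(\gamma)|=|\gamma|+O(1)$ by Proposition \ref{prop:quasi}(2). Thus $\ker\chi$ is bounded and normal in $\Lambda$, and $d$ is quasi-isometric to the word metric of the two-ended group $\Lambda/\ker\chi$. This group acts properly and cocompactly on a line.
\end{proof}

\subsection{Cuts}

For $x',x''\in Y$, consider the half-space $\{y\in\cV:d(y,x'')<d(y,x')\}$. An \emph{$n$-cut centered at} $x\in Y$ is a Boolean combination of at most $n$ half-spaces with $x',x''\in B(x,n)$. A set $A$ \emph{separates} a pair $(y,y')\in\cV^2$ if it contains exactly one of $y$ and $y'$. Let $\partial A\subset\cV^2$ be the set of oriented edges of $Y$ that are separated by $A$.

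\begin{lem}\label{lem:cuts}\
\begin{enumerate}
\item If $A$ is an $n$-cut centered at $x$, then $\partial A$ lies at bounded distance from $x$, with a bound that depends only on $n$. Consequently $A$ has a \emph{trace} $A_\infty\subset\partial Y$, which is open and closed: the set of endpoints of the rays that eventually lie in $A$.
\item There is $n_0$ such that any two points of $\partial Y$ are separated by the trace of an $n_0$-cut.
\item Given $n$, there is a bound on the length of a strictly increasing chain of sets $A_\infty\cap\Omega$, where $\Omega\subset\partial Y$ and the sets $A$ are $n$-cuts with a common center.
\item Given $n$, there is a bound on the distance between the centers of two $n$-cuts $A$ and $B$ such that $A\cap B$, $A\cap B^c$, $A^c\cap B$ and $A^c\cap B^c$ all meet $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{lem:four} to a geodesic from $x'$ to $x''$ and an edge far from it. It shows that $d(\cdot,x')-d(\cdot,x'')$ takes the same value at both ends of the edge.

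(2) Choose $x'$ and $x''$ at a large fixed distance from each other on a quasi-geodesic line joining the two points, and use Proposition \ref{prop:quasi}(2).

(3) Let $B(x,R)$ contain the boundaries of all $n$-cuts centered at $x$. For $\omega\in\partial Y$, let $y_\omega$ be the vertex at which a ray from $x$ to $\omega$ has left $B(x,R)$ for the last time. Then $y_\omega\in B(x,R+D)$, and $\omega\in A_\infty$ if and only if $y_\omega\in A$. The intersections of these cuts with $B(x,R+D)$ belong to one definable family, so (D2) applies. The bound does not depend on $x$, since $\Gamma$ is transitive on $Y$.

(4) By (1), $\partial A$ and $\partial B$ lie in connected subgraphs $U_A$ and $U_B$ of bounded diameter around the centers. If these are disjoint, we can pass to complements so that $U_A\subset B$ and $U_B\subset A$. Then no edge of $Y$ leaves $A^c\cap B^c$. As $Y$ is connected, this set misses $Y$.
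\end{proof}

The set $\partial A$ is in general infinite and not definable. We measure it by a definable set that contains it.

\begin{defin}
A \emph{system} is a $\Gamma$-invariant set $\cS$ of triples $(A,x,E)$ such that
\begin{enumerate}
\item[-] $A$ is an $n$-cut centered at $x$, for a fixed $n$, and $\partial A\subset E\subset\cV^2$;
\item[-] the sets $E$ of the triples with $x=o$ belong to one definable family of subsets of a bounded part of $\cV^2$.
\end{enumerate}
The \emph{size} of $\cS$ is the largest size of a set $E$, or $(-1,0)$ if $\cS$ is empty. It exists by (D1). A cut $A$ \emph{splits} a convex subgroup $\Lambda$ if $A_\infty$ and its complement both meet $\partial\Lambda$. A system splits $\Lambda$ if one of its cuts does.
\end{defin}

Let $\cS$ be a system of size $(r,e)$ with $r\geq0$, and let $R$ be the bound of Lemma \ref{lem:cuts}(4). We construct a smaller system $\cS^-$. Consider three members $(A_i,x_i,E_i)$ of $\cS$ whose centers are within $R$ of $x_1$, and set
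\begin{equation}\label{eqn:E}
E=\{p\in E_1\cup E_2\cup E_3:\text{ for each }i,\text{ if }A_i\text{ separates }p\text{ then }p\in E_i\}.
\end{equation}
This set contains $\partial A_1\cup\partial A_2\cup\partial A_3$. For a Boolean combination $X$ of $A_1,A_2,A_3$, let $E(X)$ be the set of $p\in E$ that are separated by $X$. Then $\partial X\subset E(X)$ and $E(A_i)\subset E_i$. Let $\cS^-$ consist of all the triples $(X,x_1,E(X))$ obtained in this way for which $E(X)$ has size less than $(r,e)$. It is a system of size less than $(r,e)$.

\subsection{Minimal cuts have few crossings}

In this subsection, $\Lambda$ is a convex subgroup that is not split by $\cS^-$, and $\Omega=\partial\Lambda$ has at least three points. A \emph{wall} is a partition of $\Omega$ into two non-empty sets that is induced by a cut of $\cS$. Two walls \emph{cross} if each side of one meets both sides of the other.

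\begin{prop}\label{prop:cross}
There is $M$ such that every wall crosses at most $M$ walls.
\end{prop}

\begin{proof}
Fix $(A,x,E_A)\in\cS$ inducing a wall. Let $B_1$ and $B_2$ be cuts of $\cS$ whose walls cross it. Their centers are within $R$ of $x$, so we can form the set $E$ of \eqref{eqn:E} for $A,B_1,B_2$. For a Boolean combination $X$ of these cuts, let $c(X)$ be the number of $r$-dimensional generic points of $E$ that are separated by $X$.

Each of these generic points is a pair, and each of its two ends lies in one atom of the Boolean algebra generated by $A,B_1,B_2$. So $c$ counts the boundary edges of a set of vertices in a finite graph. In particular
\begin{gather}
c(X\cap X')+c(X\cup X')\leq c(X)+c(X'),\label{eqn:sub}\\
c(X\setminus X')+c(X'\setminus X)=c(X)+c(X')-2\nu,\label{eqn:posi}
\end{gather}
where $\nu$ is the number of generic points with one end in $X\cap X'$ and the other outside $X\cup X'$.

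We have $c(A)\leq e$ and $c(B_i)\leq e$. On the other hand, $c(X)\geq e$ whenever $X$ splits $\Lambda$, because $\cS^-$ does not split $\Lambda$. Hence $c(A)=e$. This means that $E_A$ has size $(r,e)$, and that all its generic points lie in $E$ and are separated by $A$.

Fix a generic point $p$ of $E_A$, independently of $B_1$ and $B_2$. Replace $B_i$ by its complement, if necessary, so that it contains the end of $p$ that lies in $A$. Put $X_i=A\cap B_i$. Since $A\cup B_i$ splits $\Lambda$, inequality \eqref{eqn:sub} gives $c(X_i)\leq e$. The point $p$ has one end in $X_1\cap X_2$ and the other outside $X_1\cup X_2$. So \eqref{eqn:posi} gives
\[
c(X_1\setminus X_2)+c(X_2\setminus X_1)\leq2e-2 .
\]
Thus one of the two differences does not split $\Lambda$. Being contained in $A$, it has empty trace on $\Omega$.

We have shown that, as $B$ ranges over the suitably oriented cuts whose walls cross that of $A$, the sets $(A\cap B)_\infty\cap\Omega$ are nested. By Lemma \ref{lem:cuts}(3) there are boundedly many of them. The same argument applies to $A^c$. A partition of $\Omega$ is determined, up to two choices, by its restrictions to the two sides of $A$, so the proposition follows.
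\end{proof}

\begin{prop}\label{prop:step}
If all the convex subgroups of $\Lambda$ that are not split by $\cS$ are arboreal, then $\Lambda$ is arboreal.
\end{prop}

\begin{proof}
Let $N$ be as in the definition of convexity, and put $\Sigma=\{s\in\Lambda:|s|\leq N\}$.

\textbf{Step 1: a cube complex.} An \emph{orientation} is a choice of one side of each wall such that any two chosen sides meet. Fix three distinct points $\omega_1,\omega_2,\omega_3\in\Omega$, and let $\sigma$ be the orientation that chooses the side containing at least two of them.

Suppose that $\sigma$ and $s\sigma$ differ on the wall of a cut $A$, where $s\in\Sigma$. Then the center of $A$ is at bounded distance from $o$. Indeed, the rays from $o$ to the points $\omega_i$ diverge from each other after a bounded time, and so do the rays from $o$ to the points $s\omega_i$. If the center is far from $o$, then $\partial A$ meets at most one ray of each triple, and both orientations choose the side of $A$ that contains $o$.

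If $\sigma$ and $s\sigma$ differ on two walls that do not cross, then the sides chosen by $\sigma$ are nested. By Lemma \ref{lem:cuts}(3) and Proposition \ref{prop:cross}, $\sigma$ and $s\sigma$ therefore differ on boundedly many walls.

Let $X$ be the graph whose vertices are the orientations that differ from $\sigma$ on finitely many walls, two of them being adjacent if they differ on one wall. It is the $1$-skeleton of a CAT(0) cube complex \cite{Sag95}, of dimension at most $M+1$, on which $\Lambda$ acts. The distance between two vertices is the number of walls on which they differ. An orientation that can be reversed on a given wall is determined on all the other walls that do not cross it. So each wall is dual to at most $2^M$ edges of $X$.

\textbf{Step 2: a tree.} Let $T'$ be the tree given by Theorem \ref{thm:DD} for $n=2^M$. Let $t_0$ be the image of $\sigma$, and let $T$ be the convex hull of $\Lambda t_0$. A bounded subgroup of $\Lambda$ has bounded orbits in $X$, so it preserves a cube and fixes a vertex of $T'$. By condition (2) in the definition of convexity, the action on $T$ is cocompact. It has two further properties.
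\begin{enumerate}
\item[(a)] \emph{The distance $d_T(t_0,st_0)$ is bounded for $s\in\Sigma$.} Indeed, only finitely many orbits of edges of $X$ have ends with distinct projections to $T$, so the map from $X$ to $T$ is Lipschitz.
\item[(b)] \emph{For each edge $\mathsf e$ of $T$, the set of $g\in\Lambda$ such that $\mathsf e\subset[gt_0,gst_0]$ for some $s\in\Sigma$ is bounded.} Indeed, a geodesic from $g\sigma$ to $gs\sigma$ contains one of the finitely many edges of $X$ that correspond to $\mathsf e$. So $g\sigma$ and $gs\sigma$ differ on one of finitely many walls. By Step 1, $go$ is close to one of finitely many points.
\end{enumerate}
By Lemma \ref{lem:glue}, the edge stabilizers of $T$ are bounded, the vertex stabilizers $\Lambda_v$ are convex, and $\Lambda$ is arboreal if they are. It remains to see that $\cS$ does not split $\Lambda_v$.

\textbf{Step 3: the vertex groups.} Suppose that it does. Then some wall separates the fixed points of a loxodromic element $\gamma\in\Lambda_v$, and $\gamma^n\sigma$ and $\gamma^{-n}\sigma$ differ on this wall for all large $n$. By Theorem \ref{thm:DD}, some edge $\mathsf e$ of $T$ separates $\gamma^nt_0$ from $\gamma^{-n}t_0$ for infinitely many $n$. So $\mathsf e$ lies on $[v,\gamma^jt_0]$ and on $[v,\gamma^{j'}t_0]$ for two distinct integers $j,j'$. The edges $\gamma^{-j}\mathsf e$ and $\gamma^{-j'}\mathsf e$ of $[v,t_0]$ are at the same distance from $v$, so they are equal. This contradicts the boundedness of edge stabilizers.
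\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
We prove the following by induction on the size of $\cS$: \emph{a convex subgroup $\Lambda$ is arboreal if all its convex subgroups that are not split by $\cS$ are arboreal.}

If the size is $(-1,0)$, all the cuts have empty boundary, so $\Lambda$ itself is not split. Otherwise, by the statement for $\cS^-$, it is enough to show that each convex $\Lambda'\leq\Lambda$ not split by $\cS^-$ is arboreal. This is Lemma \ref{lem:elementary} or Proposition \ref{prop:step}.

Now let $\cS$ consist of all the $n_0$-cuts, with $E=B(x,R)^2$ for a large $R$. By Lemma \ref{lem:cuts}(2), a convex subgroup that is not split by $\cS$ is bounded, hence arboreal. So $\Gamma$ is arboreal. As $\Gamma$ is finitely generated, it acts cocompactly on the convex hull of an orbit.
\end{proof}

\section{Meromorphic families}\label{sec:mero}

Let $\cM$ be the field of germs of meromorphic functions at $0\in\C$, with the $t$-adic absolute value normalized by $|t|=e^{-1}$. Let $\cO$ be the ring of holomorphic germs. A meromorphic family is a representation $\rho\colon\Gamma\to\SL_m(\cM)$, and Puiseux expansions show that $\ell_\infty=\ell_H(\rho,\cdot)$.

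\begin{thm}\label{thm:small}
Let $\Gamma$ be finitely generated and let $\rho\colon\Gamma\to\SL_m(\cM)$. Suppose that $t_n\to0$ and that the representations $\rho_{t_n}$ are discrete, faithful and $(a,\veps)$-regular. Then $\Gamma$ acts cocompactly on a simplicial tree with virtually solvable edge stabilizers, whose length function is bi-Lipschitz equivalent to $\ell_\infty$.
\end{thm}

In \S\ref{ssec:powers} we adjoin to $\Gamma$ very high powers of an element of an edge group. In \S\ref{ssec:osc} we use them to show that, up to finite index, two bounded subgroups with a common free subgroup generate a bounded subgroup. The theorem is deduced in \S\ref{ssec:proof}. Free groups are always non-abelian of finite rank. We use the fact that the discrete and faithful representations of a free group into $\SL_m(\C)$ form a closed set \cite[\S1]{GM87}.

Replace $\rho$ by the semisimplification of $\wedge^a\rho$. For large $n$, the new $\rho_{t_n}$ is a limit of conjugates of the exterior power of the old one. It is thus $(1,\veps)$-regular, for a smaller $\veps$, and it is discrete and faithful on each free subgroup. The representation $\rho$ over $\cM$ is also $(1,\veps)$-regular, so Theorem \ref{thm:tree} gives a tree $T$. A subgroup is bounded if and only if it fixes a vertex of $T$, if and only if it preserves an $\cO$-lattice. We omit $\rho$ from the notation, and we write $\cO[H]$ for the $\cO$-span of a subgroup $H$.

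\subsection{High powers of an element of a bounded free group}\label{ssec:powers}

Fix a bounded free subgroup $H\leq\Gamma$.

\begin{lem}\label{lem:h}
There are $h\in H$ and eigenvectors $v_\pm\in\cM^m$ of $h$, with dual eigencovectors $f_\pm$ and eigenvalues $\nu_\pm\in\cO$, such that:
\begin{enumerate}
\item at $t=0$, the eigenvalues $\nu_+$ and $\nu_-$ are simple, and they are the only ones of largest and smallest modulus, respectively;
\item the projectors $P_\pm=v_\pm f_\pm$ lie in $\cO[H]$;
\item $\cO[H]v_+=\cO[H]v_-$ and $f_+\cO[H]=f_-\cO[H]$.
\end{enumerate}
\end{lem}

\begin{proof}
In a basis of an $H$-invariant lattice, $\rho_t|_H$ converges as $t\to0$. Let $\rho_0$ be the semisimplification of the limit. It is discrete, faithful and $(1,\veps)$-regular. By Lemma \ref{lem:AMS}, $\gap(\rho_0(g))$ tends to infinity with the word length of $g$.

Make the irreducible factors of $\rho_0$ orthogonal. For a long word $g$, the norm of $\rho_0(g)$ is attained on only one factor, and this factor does not change when $g$ is multiplied by a generator on either side. One can pass from any long reduced word to any other, through long words, by adding letters on the right and then deleting letters on the left. So the same factor $V_0$ occurs for all long words.

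As $\rho_0$ is semisimple and unbounded, some $h\in H$ has $\ell_H(\rho_0,h)>0$. Regularity for $h$ and $h^{-1}$ gives (1). The projectors $P_\pm$ are then polynomials in $h$ with coefficients in $\cO$, which gives (2). Considering large powers of $h^{\pm1}$, we see that both extreme eigenvectors of $\rho_0(h)$ lie in $V_0$. By irreducibility there are $g,g'\in H$ such that
\[
f_-(gv_+)\,f_+(g'v_-)=\Tr(P_-gP_+g')\in\cO
\]
does not vanish at $t=0$. Rescale $v_-$ and $f_-$ so that both factors are units. Then (3) follows from (2).
\end{proof}

Put $R_n=\log(1/|t_n|)$ and fix a non-principal ultrafilter. Let $\K$ be the Robinson field of the complex sequences $(z_n)$ for which $\lim|z_n|^{1/R_n}$ is finite, modulo those for which it is zero. This limit is an ultrametric absolute value, and evaluation at $(t_n)$ embeds $\cM$ isometrically in $\K$. For $s\in\R$ define
\[
h_s=\big(\rho_{t_n}(h)^{\lfloor sR_n\rfloor}\big)_n\in\SL_m(\K).
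\]
We record three properties of these elements. First, $h_sh_{s'}$ is equal to $h_{s+s'}$ or to $h_{s+s'}h^{-1}$. Second, $h_s$ multiplies $v_\pm$ by a scalar of absolute value $|\nu_\pm(0)|^s$, where $|\nu_+(0)|>1>|\nu_-(0)|$ are complex moduli, and $h_s$ divided by this scalar tends to $P_\pm$ as $s\to\pm\infty$. Third, in a basis of a finitely generated $H$-invariant $\cO$-submodule of $\cM^m$, the matrix of $h$ is holomorphic, so the matrix of $h_s$ has norm at most $e^{C|s|}$.

Let $G\leq\SL_m(\K)$ be generated by $\Gamma$ and the elements $h_s$. It is generated by a bounded set. Its elements are represented by sequences $\rho_{t_n}(\gamma_n)$. So $G$ is $(1,\veps)$-regular, and it satisfies the linear equations that define the algebra $\mathcal A$ of Lemma \ref{lem:AMS}. Hence \emph{$G$ is divergent}, and Proposition \ref{prop:quasi} applies to it. Below, $\lesssim$ denotes an inequality up to a factor that does not depend on $w$.

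\begin{lem}\label{lem:norm}
For $w\in G$ we have $\|w\|\lesssim\max_\pm\|wv_\pm\|$ and $\|w\|\lesssim\max_\pm\|f_\pm w\|$. If $\gamma\in\Gamma$ is hyperbolic on $T$ and $C>0$, there is $k$ such that $\max_\pm\|w\gamma^{\pm k}\|\geq C\|w\|$ for all $w\in G$.
\end{lem}

\begin{proof}
For $w,g\in G$, submultiplicativity gives
\[
0\leq\log\|w\|+\log\|g\|-\log\|wg\|\leq2(w^{-1}|g)_1 .
\]
We have $|h_s|=|s|\log|\nu_+(0)/\nu_-(0)|+O(1)$, so $(h_s|h_{-s})_1$ is bounded. By Proposition \ref{prop:quasi}(2), one of the two products $(w^{-1}|h_{\pm s})_1$ is bounded, and for this sign $\|w\|\,\|h_{\pm s}\|\lesssim\|wh_{\pm s}\|$. Letting $s\to\infty$ gives the first inequality. The second is symmetric. The last assertion follows in the same way, because $(\gamma^k|\gamma^{-k})_1$ is bounded and $\|\gamma^{\pm k}\|\to\infty$.
\end{proof}

\begin{lem}\label{lem:fix}
The set of points of $T$ fixed by $H$ is bounded.
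\end{lem}

\begin{proof}
A fixed point is at bounded distance from the image of some $w\in\Gamma$ under the orbit map. The elements of $w^{-1}Hw$, and hence those of $w^{-1}\cO[H]w$, then have uniformly bounded norm. By Lemma \ref{lem:h}(3), $\|w^{-1}v_+\|$ and $\|w^{-1}v_-\|$ are comparable, and so are $\|f_+w\|$ and $\|f_-w\|$. By Lemma \ref{lem:norm} and Lemma \ref{lem:h}(2),
\[
\|w^{-1}\|\,\|w\|\lesssim\|w^{-1}v_+\|\,\|f_+w\|=\|w^{-1}P_+w\|\lesssim1.\qedhere
\]
\end{proof}

\subsection{Words with bounded gap}\label{ssec:osc}

Let $A\leq\Gamma$ preserve a lattice $L$, and let $J_N$ be the Zariski closure of its image in the complex algebraic group $\GL_{\cO/t^N}(L/t^NL)$. We call $A$ \emph{connected} if $J_1$ is connected. Unipotent groups are connected, so all the groups $J_N$ are then connected. For the same reason the condition depends only on the semisimplification of $L/tL$, and hence not on $L$. Every bounded subgroup $A$ has a largest connected subgroup $A^0$, which has finite index. A bounded subgroup that is generated by connected subgroups is connected.

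Let $A$ be connected, and let $\varphi$ be a polynomial function on matrices, not identically zero on $A$, with coefficients in a valued extension of $\cM$. For large $N$ we can write $\varphi(a)=\sum c_i\varphi_i(a)$ on $A$, up to an arbitrarily small error, where the $\varphi_i\in\C[J_N]$ are linearly independent. Scale $\varphi$ so that $\max|c_i|=1$. Its \emph{reduction} $\sum\bar c_i\varphi_i$ is a non-zero regular function on $J_N$ with coefficients in the residue field. So $|\varphi|$ attains its maximum on $A$ at all the elements that map to a certain dense open subset of $J_N$. Finitely many such conditions can be met simultaneously, and we say that they hold for \emph{generic} $a\in A$.

For a finitely generated submodule $M\subset\cM^m$ containing $v_\pm$, and for $w\in G$, set
\[
\|w\|_M=\max_{x\in M}\|wx\|,\qquad \osc_M(w)=\frac{\max_{x,y\in M}\|wx\wedge wy\|}{\|w\|_M^2}>0.
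\]
To work with scalars, adjoin $2m$ indeterminates to $\K$, with the Gauss absolute value, and let $f,f'$ be the two covectors that have these indeterminates as coordinates. Then $|f(x)|=\|x\|$ and $|(f\wedge f')(x,y)|=\|x\wedge y\|$ for $x,y\in\K^m$. Since $f\wedge f'=f\wedge(f'-pf)$ for every scalar $p$,
\begin{equation}\label{eqn:osc}
\osc_M(w)\,\|w\|_M=\min_p\ \max_{x\in M}|(f'-pf)(wx)| .
\end{equation}
The minimum is attained at $p=f'(wx_0)/f(wx_0)$, for any $x_0\in M$ with $\|wx_0\|=\|w\|_M$.

The next lemma concentrates the oscillation on the pair $v_\pm$, and the one after it transfers the oscillation from this pair to a second module.

\begin{lem}\label{lem:pair}
Let $A\geq H$ be connected, let $M=\cO[A]v_+$, and let $w\in G$. For generic $a\in A$,
\[
\|wav_+\|=\|wav_-\|=\|w\|_M,\qquad \|wav_+\wedge wav_-\|=\osc_M(w)\,\|w\|_M^2 .
\]
\end{lem}

\begin{proof}
The first two equalities hold because $M=\cO[A]v_+=\cO[A]v_-$. For the last one, take an optimal $p$ in \eqref{eqn:osc}, and let $\varphi$ and $\varphi'$ be the multiples of $f\circ w$ and $(f'-pf)\circ w$ whose maximum on $M$ is $1$. Choose a lattice $L\supset M$ and a large $N$, and put $J=J_N$. Let $\varphi_\pm$ and $\varphi'_\pm$ be the reductions of the functions $a\mapsto\varphi(av_\pm)$ and $a\mapsto\varphi'(av_\pm)$. We must show that $\varphi_+\varphi'_--\varphi'_+\varphi_-\neq0$.

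Suppose not, and consider the rational function $F=\varphi'_+/\varphi_+=\varphi'_-/\varphi_-$ on $J$. It is not constant, because $p$ is optimal. Decompose the Lie algebra of $J$ into generalized eigenspaces of $\mathrm{Ad}(h)$. The generalized eigenspace of $h$ on $L/t^NL$ for the eigenvalue $\nu_+(0)$ is the image of $L\cap\cM v_+$, and all the other eigenvalues have smaller modulus. So if $\xi$ belongs to an eigenvalue of $\mathrm{Ad}(h)$ of modulus at least $1$, then $\xi v_+\equiv u v_+$ modulo $t^NL$ for some $u\in\cO$. The left-invariant vector field $\xi$ then multiplies both $\varphi_+$ and $\varphi'_+$ by $u(0)$, and $\xi F=0$. If the eigenvalue has modulus at most $1$, the same argument with $v_-$ gives $\xi F=0$. As $J$ is connected, $F$ is constant, a contradiction.
\end{proof}

\begin{lem}\label{lem:twist}
Let $B\geq H$ be bounded and let $M=\cO[B]v_+$. For every $w\in G$ there is $s\in\R$ such that
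\[
\osc_M(wh_s)\geq\delta:=\frac{\|wv_+\wedge wv_-\|}{\|wv_+\|\,\|wv_-\|}.
\]
\end{lem}

\begin{proof}
Put $p_\pm=f'(wv_\pm)/f(wv_\pm)$, so that $|p_+-p_-|=\delta$. Suppose that the conclusion fails. By \eqref{eqn:osc}, for every $s$ the set
\[
D_s=\Big\{p:\ \max_{x\in M}|(f'-pf)(wh_sx)|<\delta\,\|wh_s\|_M\Big\}
\]
is non-empty, and so it is an open disc of radius $\delta$. For fixed $p$, both sides of the inequality are continuous in $s$, by the first and third properties of $h_s$. Two open discs of the same radius that meet are equal. Hence $D_s$ is locally constant, and therefore constant.

We have $P_\pm M=\cO v_\pm$, because $M=\cO[B]v_\pm$ and $P_\pm bv_\pm=\Tr(P_\pm b)v_\pm$ for $b\in B$. So $\|wh_s\|_M=\|wh_sv_\pm\|$ when $\pm s$ is large, and then $p_\pm$ is optimal in \eqref{eqn:osc} and lies in $D_s$. This contradicts $|p_+-p_-|=\delta$.
\end{proof}

\begin{prop}\label{prop:join}
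Two connected subgroups $A$ and $B$ that contain $H$ generate a bounded subgroup.
\end{prop}

\begin{proof}
Otherwise their fixed trees are disjoint, and $\langle A,B\rangle$ contains an element $\gamma$ that is hyperbolic on $T$. Set $A_i=A$ for even $i$ and $A_i=B$ for odd $i$. Define the finitely generated $H$-invariant modules
\[
M_{i,j}=\cO[A_i]\,\cO[A_{i+1}]\cdots\cO[A_{i+j}]\,v_+,\qquad M_i=M_{i,0}.
\]
They depend only on $j$ and on the parity of $i$. For large $j$ they contain the four vectors $\gamma^{\pm k}v_\pm$. So Lemma \ref{lem:norm} gives an integer $r$ such that
\begin{equation}\label{eqn:grow}
\log\|w\|_{M_{i,r}}\geq\log\|w\|_{M_i}+1\qquad\text{for all }w\in G\text{ and all }i.
\end{equation}

Define $w_0=1$ and $w_{i+1}=w_ia_ih_{s_i}$ as follows. Choose a generic $a_i\in A_i$, so that the conclusion of Lemma \ref{lem:pair} holds for $w_i$, and so that
\begin{equation}\label{eqn:generic}
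\|w_ia_i\|_{M_{i+1,j-1}}=\|w_i\|_{M_{i,j}}\qquad\text{for }1\leq j\leq r.
\end{equation}
Then let $s_i$ be given by Lemma \ref{lem:twist} for $w_ia_i$ and $M_{i+1}$. By construction, $\osc_{M_i}(w_i)$ is non-decreasing. Lemma \ref{lem:norm} now gives
\[
\|w_i\|^2\lesssim\|w_i\|^2_{M_i}\lesssim\osc_{M_i}(w_i)\,\|w_i\|_{M_i}^2\lesssim\|{\wedge^2}w_i\|.
\]
So $\gap(w_i)$ is bounded. Since $G$ is divergent, the numbers $\beta_i=\log\|w_i\|_{M_i}$ are bounded.

Evaluating $w_{i+1}$ on $v_+$ or $v_-$, according to the sign of $s_i$, shows that $\beta_{i+1}\geq\beta_i+c|s_i|$ for some $c>0$. Hence $(\beta_i)$ converges and $s_i\to0$. Multiplying $w$ on the right by $h_s$ changes $\log\|w\|_{M_{i,j}}$ by at most $C|s|$, for $j\leq r$. So $r$ applications of \eqref{eqn:generic}, followed by \eqref{eqn:grow}, give
\[
\beta_{i+r}\geq\log\|w_i\|_{M_{i,r}}-C\big(|s_i|+\dots+|s_{i+r-1}|\big)\geq\beta_i+1-o(1).
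\]
This contradicts the convergence of $(\beta_i)$.
\end{proof}

\subsection{Edge stabilizers}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Call a bounded subgroup $A$ \emph{large} if it contains a free group. Then $A^0$ contains a free group $H$. By Proposition \ref{prop:join}, the connected subgroups that contain $A^0$ form a directed family. Each of them fixes a point of the fixed set of $H$, which is bounded by Lemma \ref{lem:fix}. So their union $N(A)$ is bounded, and it is the largest connected subgroup containing $A^0$. The assignment $A\mapsto N(A)$ commutes with conjugation, and $N(A)=N(A')$ whenever $A\leq A'$ are large.

Let $T_0$ be a connected component of the union of the edges of $T$ with large stabilizer. The stabilizers of all the edges and vertices of $T_0$ have the same group $N(A)$. The stabilizer of $T_0$ normalizes this group, so it preserves its fixed set, which is non-empty and bounded. It also acts cocompactly on $T_0$. Hence $T_0$ is bounded.

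There are finitely many orbits of such components, so collapsing them all is an equivariant quasi-isometry. The edge stabilizers of the resulting tree contain no free group. They are linear over $\C$, hence virtually solvable by the Tits alternative.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:surface} and \ref{cor:rigid}]
If the family diverges, the action given by Theorem \ref{thm:small} has no global fixed point, and $\Gamma$ splits over a virtually solvable subgroup. If $\Gamma$ has no such splitting, there can be no sequence $t_n$ as in the theorem, for any $a$ and any $\veps$. This is Corollary \ref{cor:rigid}. For a surface group the edge stabilizers are cyclic, so the minimal subtree is dual to a multicurve \cite[Theorem III.2.6]{MS84}. A filling pair of curves intersects every multicurve, which completes the proof of Corollary \ref{cor:surface}.
\end{proof}

\appendix
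\section{Replacing vertices by trees}

Here we prove the gluing statement that was used in Proposition \ref{prop:step}. Let $\Lambda$ be a convex subgroup, with generating set $\Sigma=\{s\in\Lambda:|s|\leq N\}$. Suppose that $\Lambda$ acts cocompactly on a tree $T$, which is the convex hull of the orbit of a vertex $t_0$. For an edge $\mathsf e$, set
\[
Z_{\mathsf e}=\{g\in\Lambda:\ \mathsf e\subset[gt_0,gst_0]\text{ for some }s\in\Sigma\}.
\]

\begin{lem}\label{lem:glue}
Assume that $d_T(t_0,st_0)$ is bounded for $s\in\Sigma$, and that each $Z_{\mathsf e}$ is bounded. Then the edge stabilizers are bounded and the vertex stabilizers are convex. If the vertex stabilizers are arboreal, so is $\Lambda$.
\end{lem}

\begin{proof}
The sets $Z_{\mathsf e}$ are non-empty and depend equivariantly on $\mathsf e$. So their diameters are uniformly bounded, and edge stabilizers are bounded.

Fix a vertex $v$. For $g\in\Lambda$, put $\pi(g)=\{g\}$ if $gt_0=v$. Otherwise put $\pi(g)=Z_{\mathsf e}$, where $\mathsf e$ is the first edge of $[v,gt_0]$. For $s\in\Sigma$, the sets $\pi(g)$ and $\pi(gs)$ are either equal or both within distance $N$ of $g$. The map $\pi$ is $\Lambda_v$-equivariant, and its image lies at bounded distance from $\Lambda_v$, because $\Lambda_v$ has finitely many orbits of edges at $v$. So $\Lambda_v$ is a coarse Lipschitz retract of $\Lambda$, which gives condition (1) in the definition of convexity.

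For condition (2), take finitely many elements and bounded subgroups that generate $\Lambda$. The bounded subgroups fix vertices. In the graph of groups, the normal forms of these elements, and of elements conjugating these subgroups into vertex groups, involve finitely many elements of the vertex groups. Together with the conjugated subgroups and the incident edge groups, they generate a graph of subgroups whose fundamental group is all of $\Lambda$. By the normal form theorem, these subgroups are the whole vertex groups.

Now suppose that each $\Lambda_v$ is arboreal, with tree $T_v$. The incident edge groups are bounded, so they fix vertices of $T_v$. We can therefore replace each vertex $v$ by $T_v$, attaching the edges equivariantly. Call the new tree $\widehat T$, and choose a vertex $p_0\in T_{t_0}$. For $g\in\Lambda$, let $\mathsf e_1,\dots,\mathsf e_k$ be the edges of $[t_0,gt_0]$, and put $Z_0=\{1\}$, $Z_i=Z_{\mathsf e_i}$ and $Z_{k+1}=\{g\}$. There are finitely many orbits of edges, so up to uniform additive and multiplicative constants
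\[
d_{\widehat T}(p_0,gp_0)\asymp k+\sum_{i=0}^kd(Z_i,Z_{i+1}).
\]
By the triangle inequality, $|g|$ is at most linear in the right hand side. Conversely, if $g\in\Sigma$, then $k$ is bounded and $1\in Z_i$ for all $i\leq k$, so the right hand side is bounded. Thus $d_{\widehat T}(p_0,gp_0)$ is at most linear in $|g|$ for all $g\in\Lambda$.
\end{proof}

\end{document}
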